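\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\Spaces}{\mathrm{Spaces}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\weq}{\xrightarrow{\sim}}
\DeclareMathOperator*{\colim}{colim}

\newcounter{blk}[subsection]
\renewcommand{\theblk}{\thesubsection.\arabic{blk}}
\newcommand{\blk}{\par\bigskip\refstepcounter{blk}\noindent\theblk.\ }
\newenvironment{stat}[1]{\textbf{#1 : }\itshape}{\par\medskip}
\newenvironment{dem}{\par\noindent\textbf{Proof : }}{\hfill$\square$\par\medskip}

\title{A short proof of the homotopy hypothesis\\ for cylinder coherators}
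\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Henry attached to every cylinder coherator an algebraic category of weak $\infty$-groupoids. He proved that this category has a semi-model structure, which is Quillen equivalent to spaces and is therefore independent of the coherator. We give a short proof of the whole of this theorem. The semi-model structure is obtained without introducing a homotopy relation. The comparison with spaces is obtained for all coherators at once, from one gluing construction. We need neither a model structure on a category of categories nor any particular coherator.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Keywords.} Cylinder coherators, weak $\infty$-groupoids, semi-model categories, gluing.}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 55U35, 18N40, 18N20.}}

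\tableofcontents

\section{Introduction}

\subsection{Motivations}

Grothendieck proposed in \cite{Gro} to describe homotopy types by weak $\infty$-groupoids, whose operations are governed by a freely built theory called a coherator (see \cite{Mal}). In \cite{Hen}, S.~Henry introduced a more flexible kind of theory, the \emph{cylinder coherators}. His main result, Theorem 5.1.2 of \cite{Hen}, says that the models of a cylinder coherator are algebraic, form a semi-model category, and have canonically the homotopy theory of spaces.

\medskip

Work on Grothendieck's own conjecture has relied on this result. Henry used it to reduce the conjecture to a statement about pushouts of $\infty$-groupoids. Henry and E.~Lanari \cite{HL} extended the method to $n$-groupoids and settled the case $n=3$. J.~Taylor \cite{Tay} invokes the same reduction. The recent preprint \cite{OAI}, which announces a proof of the pushout statement, concludes by applying Henry's comparison with spaces. We know of no proof of the theorem other than the original one.

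\medskip

That proof is long. It constructs a category of pre-cylinder categories, with free constructions, a closed monoidal structure and a theory of Reedy extensions. It then puts a weak model structure on this category, from which all coherators are seen to be equivalent. Finally it builds one semi-simplicial coherator and compares it with finite CW-complexes, using the theorem of Rourke and Sanderson that semi-simplicial Kan complexes admit degeneracies. Our purpose is to show that all these steps can be left out.

\subsection{Introduction to the proof}

The definitions are Henry's, and the theorem is stated in \ref{MainTheorem}. No result of \cite{Hen} is used. Apart from elementary category theory, the outside facts that we need are the classical ones listed in subsection \ref{Preliminaries} and in \ref{BrownLemmas}.

\medskip

In section \ref{SecCylinder} we construct the semi-model structure on the category $\tC$ of models of a cylinder category $\C$. We call an arrow a weak equivalence when every square from a cofibration of $\C$ to it factors through a weak equivalence of $\C$. The $2$-out-of-$6$ property then takes three short diagram arguments. These replace the relative homotopies, the sets of homotopy classes and the transport maps of \cite[2.2 and 2.4]{Hen}. Factorization conditions of this type occur in J.~Smith's recognition theorem \cite{Bek}, in D.-C.~Cisinski's approximation property \cite{Cis}, and in the model structures on ind-categories of I.~Barnea and T.~Schlank \cite{BS}. The extension property in \ref{GoodSolutions} is akin to the purity used by V.~Isaev \cite{Isa}. Our use of filtered colimits in \ref{CofibrantFlat} follows \cite[2.4]{Hen}.

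\medskip

In section \ref{SecGluing} we glue along two functors $F,G$ defined on $\C$. When $\C$ is a coherator, this shows that $F$ and $G$ are weakly equivalent as soon as they are so on the marked object. If $F$ and $G$ preserve pushouts along cofibrations, the glued category is a pullback of the category of cospans of \cite[4.2.8]{Hen}, which serves a similar purpose in \cite[4.3.2]{Hen}. Gluing is also a standard tool for free structures in type theory; homotopical versions are due to M.~Shulman \cite{Shu} and, for path categories, to M.~de Boer \cite{dB}. What shortens the proof is the observation that $F$ and $G$ need only preserve pushouts \emph{up to weak equivalence}.

\medskip

This allows the singular complex functor to enter, which is done in section \ref{SecCoherators}. Let $R$ be a realization of $\C$ in spaces. A cosimplicial resolution of the marked object gives a functor $L$ from simplicial sets to $\tC$, as in \cite[Chapter 5]{Hov} and \cite{Dug}. The realization of $LK$ is weakly equivalent to $|K|$, so $L$ has a left inverse up to homotopy. Gluing shows that $L\,\Sing\,RA$ is naturally weakly equivalent to $A$, and this provides a right inverse. The comparison between two coherators becomes a corollary of the comparison with spaces.

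\medskip

The constructions of particular coherators in \cite{Hen} are not part of the theorem, and we do not revisit them.

\subsection{Preliminaries}
\label{Preliminaries}

\blk\label{SemiModel}A \emph{semi-model category} \cite{Spi} is a complete and cocomplete category $\V$ with classes of weak equivalences, cofibrations and fibrations, each containing the isomorphisms and closed under composition and retracts, such that:
\begin{itemize}
\item weak equivalences satisfy $2$-out-of-$3$, and fibrations are stable under pullback;
\item cofibrations and acyclic fibrations form a weak factorization system;
\item an acyclic cofibration with cofibrant domain lifts against all fibrations;
\item an arrow with cofibrant domain factors as an acyclic cofibration followed by a fibration.
\end{itemize}
Here ``acyclic'' means ``which is also a weak equivalence''. By the retract argument, an arrow with cofibrant domain is an acyclic cofibration exactly when it lifts against all fibrations. One calls $\V$ \emph{combinatorial} if it is locally presentable, and its fibrations and acyclic fibrations are each defined by lifting against a set of arrows.

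We write $\V^{\cof}$ for the category of cofibrant objects. The localizations of $\V$ and of $\V^{\cof}$ at the weak equivalences are equivalent, and both are denoted $h\V$. A \emph{Quillen adjunction} is one whose right adjoint preserves fibrations and acyclic fibrations. As for model categories, its left adjoint $F$ then preserves cofibrations and weak equivalences between cofibrant objects. The induced functor $hF$ is left adjoint to the derived right adjoint, and the adjunction is a \emph{Quillen equivalence} when $hF$ is an equivalence. See \cite{Spi,Bar} and \cite[1.3]{Hov}.

\blk\label{Classical}The categories $\Spaces$ and $\sSet$ carry Quillen's model structures \cite[2.4 and Chapter 3]{Hov}. Every space is fibrant, and cofibrations of spaces are injective. Weak equivalences of spaces satisfy $2$-out-of-$6$, and are stable under coproducts and under colimits of sequences of cofibrations. The adjunction $|-|\dashv\Sing$ is a Quillen equivalence. Both functors preserve and reflect weak equivalences, and the counit $|\Sing\,T|\to T$ is always a weak equivalence.

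\blk\label{Flat}A presheaf $X$ on a small category $\C$ is \emph{flat} if it is a filtered colimit of representables. This is equivalent to the category $\C/X$ of arrows $A\to X$, with $A\in\C$, being filtered. Flat presheaves are stable under filtered colimits and hence under retracts \cite[6.1]{KS}.

\section{Cylinder categories}
\label{SecCylinder}

\subsection{Definition}

The following notion, from \cite{Hen}, is dual to the path categories of B.~van den Berg and I.~Moerdijk \cite{BM}.

\blk\begin{stat}{Definition}
A cylinder category is a category with cofibrations $(\into)$ and weak equivalences $(\weq)$, two classes which contain the isomorphisms and are closed under composition. Arrows in both classes are called trivial cofibrations. One requires that:
\begin{itemize}
\item[(C1)] if $gf$ and $hg$ are weak equivalences, so are $f$, $g$, $h$ and $hgf$;
\item[(C2)] there is an initial object $0$, and every arrow $0\to A$ is a cofibration;
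\item[(C3)] a cofibration has a pushout along any arrow, and cofibrations and trivial cofibrations are stable under pushout;
\item[(C4)] each codiagonal $A\amalg A\to A$ is a cofibration followed by a weak equivalence;
\item[(C5)] each trivial cofibration has a retraction.
\end{itemize}
A morphism of cylinder categories is a functor preserving cofibrations, weak equivalences, the initial object and pushouts along cofibrations.
\end{stat}

\blk\label{BrownLemmas}A cylinder category is a category of cofibrant objects in the sense of K.~Brown \cite{Bro}. It therefore has the following two classical properties \cite[II.8]{GJ}.
\begin{itemize}
\item \emph{Factorization.} Every arrow is a cofibration followed by a weak equivalence.
\item \emph{Cube lemma.} An objectwise weak equivalence between two spans of the form $B\hookleftarrow A\to C$ induces a weak equivalence between their pushouts.
\end{itemize}
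In particular, weak equivalences are stable under finite coproducts and under pushout along cofibrations. To \emph{factor} an arrow of a cylinder category will always mean to apply the first property.

\blk\label{CofibrantObjects}Let $\V$ be a semi-model category whose objects are all fibrant and whose weak equivalences satisfy $2$-out-of-$6$. Then $\V^{\cof}$ is a cylinder category: (C3) and (C5) follow from the lifting characterizations in \ref{SemiModel}, and the other axioms are immediate. This applies to $\Spaces$.

\subsection{The semi-model category of models}

Fix a small cylinder category $\C$. Let $I$ be its set of cofibrations and $J$ its set of trivial cofibrations.

\blk\begin{stat}{Definition}
The completion $\tC$ is the category of presheaves on $\C$ which take $0$ to a singleton and pushouts along cofibrations to pullbacks. An arrow of $\tC$ is a fibration if it has the right lifting property against $J$, and a trivial fibration if it has it against $I$. It is a cofibration if it has the left lifting property against trivial fibrations.
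\end{stat}

Being defined by finite limit conditions, $\tC$ is locally finitely presentable, and its filtered colimits are computed objectwise. We identify $\C$ with the representables. They are finitely presentable in $\tC$, and by the Yoneda lemma the inclusion preserves $0$ and pushouts along cofibrations.

An \emph{$I$-cell map} is a transfinite composite of pushouts of arrows of $I$, and similarly for $J$. By the small object argument, every arrow is an $I$-cell map followed by a trivial fibration, and is also a $J$-cell map followed by a fibration. The cofibrations are the retracts of $I$-cell maps.

\blk\begin{stat}{Definition}
A test for an arrow $f:X\to Y$ of $\tC$ consists of a cofibration $i:A\into B$ of $\C$ and arrows $a:A\to X$, $b:B\to Y$ with $fa=bi$. A solution of the test is a commutative diagram
\[
\begin{tikzcd}
A \arrow[hook,d,"i"'] \arrow[r] & A' \arrow[d,"w"] \arrow[r] & X \arrow[d,"f"]\\
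B \arrow[r] & B' \arrow[r] & Y
\end{tikzcd}
\]
whose rows compose to $a$ and $b$, and in which $w$ is a weak equivalence of $\C$. The arrow $f$ is a weak equivalence if each of its tests has a solution.
\end{stat}

A weak equivalence of $\C$ solves its own tests, so it is a weak equivalence of $\tC$. Weak equivalences are clearly stable under retracts. They are stable under filtered colimits, because a test for $\colim f_k$ factors through some $f_k$.

\blk\label{GoodSolutions}Call a solution \emph{good} if $A\to A'$ and $A'\amalg_AB\to B'$ are cofibrations of $\C$. In that case $w$ is a trivial cofibration.

\medskip
\noindent\begin{stat}{Lemma}
If a test $(i,a,b)$ has a solution, then it has a good one, and $a$ extends along $i$.
\end{stat}

\begin{dem}
Factor $A\to A'$ as $A\into A''\weq A'$. Then factor $A''\amalg_AB\to B'$ as $A''\amalg_AB\into B''\weq B'$. The arrow $A''\to B''$ is a weak equivalence by $2$-out-of-$3$, so it is a good solution. By (C5) it has a retraction, and $B\to B''\to A''\to X$ extends $a$.
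\end{dem}

\blk\label{TrivialFibrations}\begin{stat}{Lemma}
An arrow of $\tC$ is a trivial fibration if and only if it is a fibration and a weak equivalence.
\end{stat}

\begin{dem}
A trivial fibration is a fibration since $J\subset I$. Each of its tests has a diagonal filler $B\to X$, and so is solved by the identity of $B$. Conversely, let $f$ be a fibration and a weak equivalence. In a good solution of a test we have $w\in J$, so the right-hand square has a diagonal filler $B'\to X$. Its composite with $B\to B'$ is a diagonal filler of the test.
\end{dem}

\blk\label{TwoOutOfSix}\begin{stat}{Proposition}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}T$ be arrows of $\tC$.
\begin{itemize}
\item[(a)] If $f$ and $g$ are weak equivalences, so is $gf$.
\item[(b)] If $f$ and $gf$ are weak equivalences, so is $g$.
\item[(c)] If $gf$ and $hg$ are weak equivalences, so is $f$.
\end{itemize}
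Hence weak equivalences satisfy $2$-out-of-$3$ and $2$-out-of-$6$.
\end{stat}

\begin{dem}
All the solutions chosen below are good.

(a) Let $(i:A\into B,a,b)$ be a test for $gf$. Let $A_1\to B_1$ solve the test $(i,fa,b)$ for $g$. The cofibration $A\into A_1$, with $a$ and $A_1\to Y$, is a test for $f$; let $A_2\to B_2$ solve it. The composite
\[ A_2\to B_2\to B_2\amalg_{A_1}B_1 \]
is a weak equivalence, as its second arrow is a pushout of the trivial cofibration $A_1\to B_1$. It solves the given test, with rows $A\to A_2\to X$ and $B\to B_2\amalg_{A_1}B_1\to Z$.

(b) Let $(i:A\into B,a,b)$ be a test for $g$. The cofibration $0\into A$, with $a:A\to Y$, is a test for $f$; let $A_1\to B_1$ solve it. Thus we have $A_1\to X$, and $a$ factors as $A\to B_1\to Y$. The cofibration $A_1\into B_1\into B_1\amalg_AB$, with the induced arrows to $X$ and $Z$, is a test for $gf$; let $A_2\to B_2$ solve it. As $A_2\to A_2\amalg_{A_1}B_1$ is a trivial cofibration,
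\[ A_2\amalg_{A_1}B_1\to B_2 \]
is a weak equivalence by $2$-out-of-$3$ in $\C$. It solves the given test, with rows $A\to A_2\amalg_{A_1}B_1\to Y$ and $B\to B_2\to Z$.

(c) Let $(i:A\into B,a,b)$ be a test for $f$. Let $A_1\to B_1$ solve the test $(i,a,gb)$ for $gf$, with arrows $x:A_1\to X$ and $z:B_1\to Z$. The cofibration $A_1\amalg_AB\into B_1$, with $(fx,b):A_1\amalg_AB\to Y$ and $hz$, is a test for $hg$. By \ref{GoodSolutions}, $(fx,b)$ extends to an arrow $B_1\to Y$. With this arrow and $x$, the weak equivalence $A_1\to B_1$ solves the given test.

Identities are weak equivalences by \ref{TrivialFibrations}, so (c) with $h=1$ gives the remaining case of $2$-out-of-$3$. Then (c) and $2$-out-of-$3$ give $2$-out-of-$6$.
\end{dem}

\blk\label{CofibrantFlat}\begin{stat}{Lemma}
Cofibrant objects of $\tC$ are flat. A $J$-cell map with cofibrant domain is a weak equivalence.
\end{stat}

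\begin{dem}
Let $X=\colim X_k$ be a filtered colimit of representables, let $i:A\into B$ be in $I$, and let $A\to X$ be an arrow. This arrow factors through some $X_{k_0}$. After replacing the index category by its coslice under $k_0$, we have compatible arrows $A\to X_k$ for all $k$. Then $X\to X\amalg_AB$ is the filtered colimit of the arrows $X_k\to X_k\amalg_AB$ of $\C$. So $X\amalg_AB$ is flat, and $X\to X\amalg_AB$ is a weak equivalence if $i\in J$.

Both claims follow by transfinite induction on the cells. For the first, $0$ is flat, and flatness is stable under filtered colimits and retracts. For the second, weak equivalences are stable under composition and filtered colimits.
\end{dem}

\blk\label{SemiModelTheorem}\begin{stat}{Theorem}
With these classes, $\tC$ is a combinatorial semi-model category in which every object is fibrant.
\end{stat}

\begin{dem}
By \ref{TrivialFibrations} and \ref{TwoOutOfSix}, only the last two axioms of \ref{SemiModel} remain. Write an arrow $f$ with cofibrant domain as $qj$, where $j$ is a $J$-cell map and $q$ is a fibration. By \ref{CofibrantFlat}, $j$ is an acyclic cofibration. If $f$ is itself an acyclic cofibration, then $q$ is a trivial fibration. So $f$ is a retract of $j$, and lifts against fibrations. Every object is fibrant by (C5).
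\end{dem}

This is the same structure as in \cite[2.4]{Hen}, which is also generated by $I$ and $J$. Indeed, these sets determine the weak equivalences. Given $f:X\to Y$, choose a trivial fibration $X'\to X$ with $X'$ cofibrant, and write $X'\to Y$ as $qj$ as above. Then $f$ is a weak equivalence exactly when $q$ is a trivial fibration.

By \ref{CofibrantObjects}, $\tC^{\cof}$ is a cylinder category, and the inclusion $\C\to\tC^{\cof}$ is a morphism.

\blk\label{Extension}For any functor $F$ from $\C$ to a cocomplete category, and any $X\in\tC$, put
\[ \widetilde F(X)=\colim_{(A\to X)\in\C/X}F(A). \]
This is functorial in $X$ and $F$, and $\widetilde F$ extends $F$. For the inclusion of $\C$ in $\tC$, it gives the identity.

Suppose that $\V$ is as in \ref{CofibrantObjects} and that $F:\C\to\V^{\cof}$ is a morphism. Then $F^*Y=\mathrm{Hom}(F(-),Y)$ belongs to $\tC$ for every $Y\in\V$, and $F^*$ is right adjoint to $\widetilde F:\tC\to\V$. This is a Quillen adjunction, since $F$ sends $I$ to cofibrations and $J$ to acyclic cofibrations between cofibrant objects.

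\section{Gluing of cylinder categories}
\label{SecGluing}

\subsection{Fibrations and h-exact functors}

The first definition is that of \cite[4.1]{Hen}, for morphisms between cylinder categories.

\blk\begin{stat}{Definition}
A morphism of cylinder categories $p:\E\to\B$ is a fibration if:
\begin{itemize}
\item for each trivial cofibration $j$ of $\E$, every retraction of $p(j)$ is the image of a retraction of $j$;
\item for each arrow $f$ of $\E$, every factorization of $p(f)$ as a cofibration followed by a weak equivalence is the image of such a factorization of $f$.
\end{itemize}
\end{stat}

For instance, the functor from a cylinder category to the terminal category is a fibration, by (C5) and \ref{BrownLemmas}.

\blk\begin{stat}{Definition}
A functor $G:\C\to\M$ between cylinder categories is h-exact if it preserves cofibrations, weak equivalences and the initial object, and if for every span $B\hookleftarrow A\to A'$ the arrow
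\[ GB\amalg_{GA}GA'\to G(B\amalg_AA') \]
is a weak equivalence.
\end{stat}

Morphisms are h-exact. By the cube lemma, so is the objectwise coproduct of two h-exact functors.

\subsection{The glued category}

\blk\label{GluedCategory}Let $F,G:\C\to\M$ be h-exact, and put $H=F\amalg G$. We define a category $\E$, with a projection $p:\E\to\C$, as follows.

An object $(A,U)$ consists of $A\in\C$ and a cofibration $u:HA\into U$ of $\M$ whose two \emph{legs} $FA\to U$ and $GA\to U$ are weak equivalences. An arrow $(A,U)\to(B,V)$ is a pair $f:A\to B$, $g:U\to V$ with $gu=v\circ Hf$, where $v$ is the cofibration $HB\into V$. Its \emph{gap map} is
\[ (g,v):U\amalg_{HA}HB\to V. \]
The arrow $(f,g)$ is a weak equivalence if $f$ is one; then $g$ is one too, by $2$-out-of-$3$. It is a cofibration if $f$ and the gap map are cofibrations; then $g$ is one too, since $H$ preserves cofibrations.

\blk\label{GluingProposition}\begin{stat}{Proposition}
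$\E$ is a cylinder category and $p:\E\to\C$ is a fibration.
\end{stat}

\begin{dem}
Both classes contain the isomorphisms, and weak equivalences inherit (C1) and closure under composition from $\C$. The gap map of a composite is a pushout of the first gap map followed by the second, so cofibrations compose. The object $(0,0)$ is initial, and the gap map of $(0,0)\to(A,U)$ is $u$. This gives (C2).

\smallskip
\emph{Pushouts.} Consider a cofibration $(A,U)\into(B,V)$ and any arrow $(A,U)\to(A',U')$. Put
\[ B'=B\amalg_AA',\qquad H_0=HB\amalg_{HA}HA',\qquad V_0=V\amalg_UU'. \]
The arrow $H_0\to V_0$ is the top row of the diagram
\[
\begin{tikzcd}
H_0 \arrow[hook,r] \arrow[d,"\sim"'] & HB\amalg_{HA}U' \arrow[hook,r] \arrow[d] & V_0 \arrow[d]\\
HB' \arrow[hook,r] & HB'\amalg_{HA'}U' \arrow[hook,r] & V'.
\end{tikzcd}
\]
In that row, the first arrow is a pushout of $HA'\into U'$, and the second is a pushout of the gap map of the given cofibration. The bottom row is defined as the pushout of the top row along $H_0\to HB'$, which is a weak equivalence because $H$ is h-exact. Hence $V_0\to V'$ is a weak equivalence. By the cube lemma, $FB\amalg_{FA}FA'\to V_0$ is a weak equivalence. So is $FB\amalg_{FA}FA'\to FB'$, and $2$-out-of-$3$ shows that $FB'\to V'$ is one. The same holds for $G$. Thus $(B',V')$ is an object of $\E$.

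An arrow $(B',V')\to(C,W)$ amounts to arrows $B'\to C$ and $V_0\to W$ such that the two resulting arrows $H_0\to W$ agree. This is the same as a compatible pair of arrows from $(B,V)$ and $(A',U')$ to $(C,W)$. So $(B',V')$ is the pushout, and $p$ preserves it. The gap map of $(A',U')\to(B',V')$ is the second arrow of the bottom row, which is a cofibration. Since weak equivalences are detected in $\C$, (C3) follows.

\smallskip
\emph{Factorizations.} Let $(f,g):(A,U)\to(B,V)$ be an arrow, and let $A\into C\weq B$ be a factorization of $f$. Factor the induced arrow to $V$ as
\[ U\amalg_{HA}HC\into W\weq V. \]
Then $HC\to W$ is a cofibration. Its legs are weak equivalences, because their composites with $W\to V$ are. So $(A,U)\into(C,W)\weq(B,V)$ lifts the given factorization.

\smallskip
\emph{Retractions.} Let $(f,g):(A,U)\to(B,V)$ be a trivial cofibration, and let $r$ be a retraction of $f$. The arrow $U\to U\amalg_{HA}HB$ is a pushout of the trivial cofibration $Hf$, and $g$ is a weak equivalence. Hence the gap map is a trivial cofibration of $\M$, and has a retraction $\rho$. Let $s$ be the composite
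\[ V\xrightarrow{\ \rho\ }U\amalg_{HA}HB\xrightarrow{(1,\;u\circ Hr)}U. \]
Then $sg=1$ and $sv=u\circ Hr$, so $(r,s)$ is a retraction of $(f,g)$.

\smallskip
The last two steps transfer (C4) and (C5) from $\C$ to $\E$, and show that $p$ is a fibration.
\end{dem}

\section{Cylinder coherators}
\label{SecCoherators}

\subsection{The main theorem}

In \cite[5.1.1]{Hen}, a coherator is defined by asking that a morphism $F_*\to\C$ have the left lifting property against fibrations between cylinder categories. Here $F_*$ is the category of finite sets, and giving a morphism out of it amounts to giving the image of the singleton. Spelled out, the condition is the following.\footnote{We only ask for a lift up to isomorphism. The strict reading of the lifting property gives this in the two cases that we use, since both fibrations lift isomorphisms.}

\blk\begin{stat}{Definition}
A cylinder coherator is a small cylinder category $\C$ with a marked object $*$, which has the following property. For every fibration $p:\E\to\B$ of small cylinder categories, every morphism $k:\C\to\B$ and every $e\in\E$ with $p(e)=k(*)$, there is a morphism $s:\C\to\E$ with $ps\cong k$ and $s(*)\cong e$. The objects of $\tC$ are called $\C$-groupoids.
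\end{stat}

We use this property twice, in the next proposition.

\blk\label{Rigidity}\begin{stat}{Proposition}
Let $\C$ be a cylinder coherator and $\M$ a locally small cylinder category.
\begin{enumerate}
\item Every object of $\M$ is isomorphic to the image of $*$ under some morphism $\C\to\M$.
\item Let $F,G:\C\to\M$ be h-exact, and suppose that there is a weak equivalence $w:G(*)\to F(*)$. Then there are a functor $U:\C\to\M$ and natural weak equivalences $F\to U\leftarrow G$.
\end{enumerate}
\end{stat}

\begin{dem}
We may assume that $\M$ is small. Indeed, start from any set of objects containing $0$, and adjoin countably many times a choice of pushouts as in (C3) and of factorizations as in (C4). This gives a small full subcategory which is a cylinder category, and whose inclusion is a morphism.

For 1, lift along the fibration from $\M$ to the terminal category.

For 2, factor $(1,w)$ as $F(*)\amalg G(*)\into U_*\weq F(*)$. Both legs are weak equivalences, so $(*,U_*)$ is an object of the glued category $\E$ over $*$. By \ref{GluingProposition} there is a morphism $s:\C\to\E$ with $ps\cong1$. Take for $U$ the second component of $s$, with its two legs.
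\end{dem}

A morphism between coherators is called \emph{pointed} if it preserves the marked object up to isomorphism. A \emph{realization} of $\C$ is a morphism $R:\C\to\Spaces^{\cof}$ such that $R(*)$ is weakly contractible, for example a point. We can now state Henry's theorem.

\blk\label{MainTheorem}\begin{stat}{Theorem}
Let $\C$ and $\D$ be cylinder coherators.
\begin{enumerate}
\item The category $\tC$ of $\C$-groupoids is the category of models of a quasi-equational theory, in the sense of \cite{PV}.
\item It is a combinatorial semi-model category, all of whose objects are fibrant.
\item There are pointed morphisms $\C\to\D$ and $\D\to\C$. Every pointed morphism $F:\C\to\D$ induces a Quillen equivalence $\widetilde F:\tC\rightleftarrows\widetilde\D:F^*$.
\item Up to natural isomorphism, the equivalence $h\widetilde F:h\tC\to h\widetilde\D$ does not depend on $F$. In particular these equivalences are compatible with composition, and are isomorphic to the identity when $\D=\C$.
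\item Realizations of $\C$ exist. For each realization $R$, the fundamental $\infty$-groupoid functor $\pi_\infty=R^*:\Spaces\to\tC$ is a right Quillen equivalence, with left adjoint the geometric realization $\widetilde R$. Up to natural isomorphism, the induced functors between homotopy categories do not depend on $R$.
\end{enumerate}
\end{stat}

\begin{dem}
1. Take one sort for each object of $\C$ and one total unary operation for each arrow, with the equations of a presheaf. Add a constant $o$ of sort $0$, with the axiom $x=o$. For each pushout $D=B\amalg_AC$ along a cofibration, add a partial operation $\langle b,c\rangle$ of sort $D$, defined exactly when $b|_A=c|_A$. Require that its restrictions be $b$ and $c$ when it is defined, and that $\langle d|_B,d|_C\rangle=d$. The models are the objects of $\tC$, and the homomorphisms are the natural transformations.

2. This is \ref{SemiModelTheorem}.

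5. Realizations exist by \ref{Rigidity}, and give Quillen adjunctions by \ref{Extension}. In the next subsection we construct, without reference to $R$, a left Quillen functor $L:\sSet\to\tC$. We show in \ref{LeftInverse} that $h\widetilde R\circ hL\cong h|-|$, and in \ref{LEquivalence} that $hL$ is an equivalence. So
\[ h\widetilde R\cong h|-|\circ(hL)^{-1} \]
is an equivalence, and is independent of $R$. The same then holds for its right adjoint.

3 and 4. Pointed morphisms exist by \ref{Rigidity}. Regarded as a morphism $\C\to\widetilde\D^{\cof}$, each of them gives a Quillen adjunction by \ref{Extension}. Fix a realization $R$ of $\D$. Then $RF$ is a realization of $\C$, and $\widetilde R\widetilde F\cong\widetilde{RF}$ because $\widetilde R$ preserves colimits. By 5,
\[ h\widetilde F\cong(h\widetilde R)^{-1}\circ h\widetilde{RF} \]
is an equivalence, and is independent of $F$. The last assertion of 4 follows, since identities and composites of pointed morphisms are pointed.
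\end{dem}

\subsection{Simplicial sets and the homotopy hypothesis}

It remains to construct $L$ and to prove the two facts used above. We fix a cylinder coherator $\C$.

\blk\label{Resolution}Among maps of cosimplicial objects of $\tC$, the levelwise trivial fibrations are those with the right lifting property against the copowers $\Delta([n],-)\cdot i$, for $n\geq0$ and $i\in I$. The small object argument therefore gives a cosimplicial object $c$ such that:
\begin{itemize}
\item there is a levelwise trivial fibration from $c$ to the constant object $*$;
\item $0\to c$ lifts against all levelwise trivial fibrations.
\end{itemize}
Let $L:\sSet\to\tC$ be the left adjoint functor with $L\Delta^n=c^n$. The arrows $c^n\to*$ induce arrows $\epsilon_K:LK\to*$, natural in $K$, which are weak equivalences when $K$ is a standard simplex.

\blk\label{LQuillen}\begin{stat}{Lemma}
$L$ is a left Quillen functor. In particular it takes cofibrant values and preserves all weak equivalences.
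\end{stat}

\begin{dem}
For $X\in\tC$, arrows $LK\to X$ correspond to cosimplicial maps $c\to X^K$, where $X^K$ is the power $X^{K_n}$ in degree $n$. Let $K\subset K'$, and let $q:X\to Y$ be a trivial fibration. In degree $n$, the map
\[ X^{K'}\to X^K\times_{Y^K}Y^{K'} \]
is the product of the identity of $X^{K_n}$ with one copy of $q$ for each element of $K'_n\setminus K_n$. So it is a levelwise trivial fibration, and $0\to c$ lifts against it. This says that $LK\to LK'$ lifts against $q$. Hence $L$ sends monomorphisms to cofibrations.

Next, let $K\subset\Delta^n$ be a union of $m$ faces of codimension one, with $1\leq m\leq n$. We show by induction on $m$, for all $n$ at once, that $\epsilon_K$ is a weak equivalence. If $m=1$, then $K$ is a simplex. Otherwise write $K=K'\cup S$, where $S\cong\Delta^{n-1}$ is one of the faces and $K'$ is the union of the others. Then $K'\cap S$ is a union of $m-1\leq n-1$ faces of $S$. By induction and $2$-out-of-$3$, $L(K'\cap S)\to LS$ is an acyclic cofibration between cofibrant objects. So is its pushout $LK'\to LK$, and the claim for $K'$ gives the claim for $K$.

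For $m=n$, this shows that $L$ sends horn inclusions to acyclic cofibrations between cofibrant objects. Hence the right adjoint of $L$ preserves fibrations as well as trivial fibrations.
\end{dem}

\blk\label{LeftInverse}\begin{stat}{Lemma}
For every realization $R$ there is a natural weak equivalence $\theta_K:\widetilde RLK\to|K|$.
\end{stat}

\begin{dem}
The map from $|\Delta^n|$ to the point is an acyclic fibration. So the map from $R^*|\Delta^\bullet|$ to the terminal object is a levelwise trivial fibration, and by \ref{Resolution} there is a cosimplicial map $c\to R^*|\Delta^\bullet|$. Its transpose $\widetilde Rc\to|\Delta^\bullet|$ extends by colimits to a natural transformation $\theta$.

The space $\widetilde Rc^n$ is weakly equivalent to $R(*)$, hence weakly contractible. So $\theta$ is a weak equivalence on simplices, and on their coproducts. Both $\widetilde RL$ and $|-|$ preserve colimits and send monomorphisms to cofibrations. An $n$-dimensional $K$ is obtained from its $(n-1)$-skeleton by a pushout of $\coprod\partial\Delta^n\subset\coprod\Delta^n$. By induction on $n$ and the cube lemma, $\theta_K$ is a weak equivalence for all $K$ of finite dimension. The general case follows by taking the colimit of the skeleta.
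\end{dem}

Choose a realization $R$, and put $P=\Sing\circ R:\C\to\sSet$.

\blk\label{LPExact}\begin{stat}{Lemma}
The functor $LP:\C\to\tC^{\cof}$ is h-exact.
\end{stat}

\begin{dem}
By \ref{Classical}, $P$ preserves the initial object and weak equivalences, and sends cofibrations to monomorphisms. For a span $B\hookleftarrow A\to A'$, consider
\[ |PB|\amalg_{|PA|}|PA'|\to|P(B\amalg_AA')|\to RB\amalg_{RA}RA'. \]
The second map is a counit, so it is a weak equivalence. The composite is induced by three counits, so it is a weak equivalence by the cube lemma. Hence $PB\amalg_{PA}PA'\to P(B\amalg_AA')$ is a weak equivalence. Now apply $L$, which preserves colimits, cofibrations and weak equivalences.
\end{dem}

\blk\label{LEquivalence}\begin{stat}{Theorem}
The functor $hL:h\,\sSet\to h\tC$ is an equivalence.
\end{stat}

\begin{dem}
Since $R(*)$ is weakly contractible, $LP(*)\to L\Delta^0\to*$ is a weak equivalence. Apply \ref{Rigidity} to the inclusion $\C\to\tC^{\cof}$ and to $LP$. We obtain weak equivalences $A\to UA\leftarrow LPA$, natural in $A\in\C$. Taking colimits over $\C/X$, as in \ref{Extension}, gives arrows
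\[ X\to\widetilde UX\leftarrow L\widetilde PX, \]
natural in $X\in\tC$. If $X$ is cofibrant, then $\C/X$ is filtered by \ref{CofibrantFlat}, so both arrows are weak equivalences.

Let $f$ be a weak equivalence between cofibrant objects. By $2$-out-of-$3$, $L\widetilde Pf$ is a weak equivalence. Hence so is $\widetilde RL\widetilde Pf$, and by \ref{LeftInverse} so is $\widetilde Pf$. Thus $\widetilde P$ induces a functor $h\widetilde P:h\tC\to h\,\sSet$, and the arrows above give
\[ hL\circ h\widetilde P\cong1. \]
On the other side, $h\widetilde R\circ hL\cong h|-|$ is an equivalence, by \ref{LeftInverse} and \ref{Classical}. So $hL$ has a right inverse and a left inverse up to isomorphism, and is an equivalence.
\end{dem}

This completes the proof of theorem \ref{MainTheorem}.

\end{document}
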